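# Energy dissipating and maximum principle-preserving corrections of arbitrary schemes for gradient flows without loss of accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The predictor-corrector-corrector (PCC) framework of Cheng, Wang and Zhao projects the output of a time integrator so as to restore energy dissipation and the maximum bound principle. Its solvability was proved only away from steady states. Its convergence was proved only for the Allen–Cahn equation, up to order three, and without the energy corrector. We add a suitably weighted dissipation term to the energy constraint. The new corrector is uniquely solvable for every prediction and every step size $\tau$. For every $\lambda$-convex gradient flow in a Hilbert space and $\lambda\tau\ge-\ln2$, the corrected error is at most the larger of the prediction error and $e^{-\lambda\tau}$ times the previous error. No smoothness, consistency or distance from equilibrium is assumed, and no other weight giving a convex constraint has this property. Thus a predictor of any order keeps its order. The result covers the Cahn–Hilliard equation and spectral discretizations. A linearly implicit version gives Allen–Cahn error bounds that are uniform in time. We also prove that the unmodified PCC scheme retains every order $p\ge2$ for nonstationary solutions on bounded time intervals, and that near equilibrium it can be unsolvable however small the step is.

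## 1. Introduction

Many models of phase separation and interface motion describe a state that relaxes by lowering a free energy. On a torus or a bounded smooth domain $\Omega\subset\mathbb R^d$, $d\le3$, a standard example is

$$\mathcal E[\phi]=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)\,d\mathbf x,\qquad \partial_t\phi=-\mathcal G\mu,\quad \mu=-\Delta\phi+f(\phi),\quad f=F'. \tag{1.1}$$

The mobilities $\mathcal G=I$ and $\mathcal G=-\Delta$ give the Allen–Cahn and Cahn–Hilliard equations. The energy decreases along solutions, and many models also obey a maximum bound principle (MBP), $\|\phi(t)\|_{L^\infty}\le\beta$. One would like to keep both properties numerically at any order of accuracy.

One line of work builds these properties into particular integrators. Exponential time differencing Runge–Kutta (ETDRK) schemes preserve the MBP unconditionally up to order two [9], and unconditionally dissipative ones of order three are given in [10]. Higher-order ETDRK schemes dissipate the energy under a step restriction [20], and a rescaling adds the MBP [19].

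A second line corrects a computed value. Bounds can be restored by a cut-off or a multiplier [6, 14]. Energy decay can be restored by projection [4], by a scalar multiplier whose solvability needs a nondegeneracy condition [7], or by corrections tailored to integrating factor schemes [15]. An energy constraint also appears in the truncation algorithm of [11].

The closest work is the PCC framework of Cheng, Wang and Zhao [8]. It follows an arbitrary predictor by a Karush–Kuhn–Tucker (KKT) correction for $\mathcal E[\phi^{n+1}]\le\mathcal E[\phi^n]$ and by a cut-off. Local solvability is proved there for small steps, assuming that $\|\mu\|$ stays away from zero. The error bound in [8] concerns $\mathcal G=I$ and energy-stable ETDRK predictors of order at most three, for which the energy correction is not used. It does not say whether that correction preserves accuracy.

In this work we construct a correction that always does. If $\tilde\phi^{n+1}$ is any prediction and $\mathcal E$ is $\lambda$-convex, with $\lambda\tau\ge-\ln2$, the corrected value satisfies

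$$\|\phi^{n+1}-\phi(t_{n+1})\|\le\max\big\{\|\tilde\phi^{n+1}-\phi(t_{n+1})\|,\ e^{-\lambda\tau}\|\phi^n-\phi(t_n)\|\big\}. \tag{1.2}$$

The factor $e^{-\lambda\tau}$ is the stability constant of the exact flow. The constraint we use is a weighted form of the comparison inequality in De Giorgi's minimizing movements [1]; see [12] for other structure-preserving schemes based on variational principles. The proof uses the evolution variational inequality, whose role in error analysis is known from [1, 18]. Our contributions are as follows.

- The corrector is uniquely solvable and structure-preserving with no condition on the step or the state (Theorem 2.3).
- It satisfies (1.2), so it preserves every order of accuracy (Theorem 2.5 and Corollary 2.7). Its weight is the only possible one (Proposition 2.8).
- For the unmodified scheme of [8], we show that the non-steady assumption cannot be dropped, and we prove convergence of every order $p\ge2$ (Proposition 2.9 and Theorem 2.10).
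- A linearly implicit corrector satisfies (1.2) up to a factor $1+O(\tau^2)$ and gives error bounds on $[0,\infty)$ (Theorems 3.1 and 3.3).

Section 2 introduces and analyzes the schemes. Section 3 treats the linearly implicit corrector and concrete predictors. Section 4 deals with spatial discretization, and Section 5 concludes. The paper is analytical and contains no computations.

## 2. Energy-stable and MBP-preserving schemes

We work in a real Hilbert space $H$ with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

**Assumption 1.** The energy $\mathcal E:H\to(-\infty,\infty]$ is proper, lower semicontinuous and $\lambda$-convex for some $\lambda\in\mathbb R$. That is, $\mathcal E-\frac\lambda2\|\cdot\|^2$ is convex.

Let $D=\{\mathcal E<\infty\}$. We use the following standard facts [3, Chapter III], [1]. For each $\phi(0)\in D$, the gradient flow $-\partial_t\phi\in\partial\mathcal E[\phi]$ has a unique solution in $H^1_{\rm loc}([0,\infty);H)$. Its energy is locally absolutely continuous, and for almost every $t$ and all $\chi\in D$,

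$$\frac{d}{dt}\mathcal E[\phi]=-\|\partial_t\phi\|^2,\qquad \mathcal E[\chi]\ge\mathcal E[\phi]+\langle\partial_t\phi,\phi-\chi\rangle+\frac\lambda2\|\phi-\chi\|^2. \tag{2.1}$$

The distance between two solutions at time $t$ is at most $e^{-\lambda t}$ times their initial distance.

If $\mathcal E$ has a better convexity modulus on the segment $[\phi(t),\chi]$, the inequality in (2.1) holds with that modulus. To see this, apply it to $\phi+s(\chi-\phi)$, use convexity on the segment, and let $s\downarrow0$.

**Example 2.1 (Allen–Cahn).** Take $H=L^2(\Omega)$, with periodic, homogeneous Neumann or homogeneous Dirichlet conditions. Let $f\in C^1$ satisfy $|f'|\le S$, $f\le0$ on $(-\infty,-\beta]$ and $f\ge0$ on $[\beta,\infty)$. Let the exact and numerical initial values be bounded by $\beta$. Assumption 1 holds with $\lambda=-S$, and $|\phi(t)|\le\beta$ for all $t$ [9]. The global bound on $f'$ can be arranged by modifying $f$ outside $[-\beta,\beta]$.

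**Example 2.2 (Cahn–Hilliard).** Impose periodic or Neumann conditions and fix the mass. After subtracting the mean, take for $H$ the mean-zero space $H^{-1}$, with $\|\xi\|=\|(-\Delta)^{-1/2}\xi\|_{L^2}$. Let $F$ be continuous on $[-\beta,\beta]$ and $+\infty$ outside, with $F(x)+\kappa x^2/2$ convex for some $\kappa\ge0$. Since

$$\kappa\|\xi\|_{L^2}^2\le\|\nabla\xi\|_{L^2}^2+\tfrac14\kappa^2\|\xi\|^2,$$

Assumption 1 holds with $\lambda=-\kappa^2/4$. This includes the Flory–Huggins potential. It also includes a smooth potential restricted to an interval that contains the exact solution.

### 2.1. A class of PCC schemes

Let $t_n=n\tau$ and $\phi^0\in D$, and set

$$\ell=\lambda\tau,\qquad \sigma=\frac{\ell}{e^\ell-1}\quad(\sigma=1\text{ if }\ell=0).$$

Note that $\sigma>0$ and $\sigma+\ell=\sigma e^\ell$. Given $\phi^n$, we proceed as follows.

**Step 1 (Predictor).** Produce $\tilde\phi^{n+1}\in H$ by any method.

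**Step 2 (Energy projection).** Let $\phi_*^{n+1}$ be the point nearest to $\tilde\phi^{n+1}$ in the set $\{Q\le0\}$, where

$$Q(\chi)=2\tau\big(\mathcal E[\chi]-\mathcal E[\phi^n]\big)+\sigma\|\chi-\phi^n\|^2. \tag{2.2}$$

**Step 3 (Bound projection).** In Example 2.1, set $\phi^{n+1}=\Pi\phi_*^{n+1}$, where $\Pi$ is the pointwise cut-off to $[-\beta,\beta]$. Otherwise set $\phi^{n+1}=\phi_*^{n+1}$.

The constraint in [8] corresponds to weight zero in (2.2). When studying a single step, we abbreviate

$$y=\phi^n,\quad w=\tilde\phi^{n+1},\quad v=\phi_*^{n+1},\quad z=\phi(t_{n+1}),\quad e^n=\phi^n-\phi(t_n).$$

As in [8], one may skip Step 2 whenever $\mathcal E[w]\le\mathcal E[y]$. The energy is then still nonincreasing, and all error bounds below remain true, since they allow $v=w$. With this option and the predictors of [10], one recovers exactly the ETDRK-PC scheme of [8].

### 2.2. Solvability and structure-preservation

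**Theorem 2.3 (Solvability and structure).** *Under Assumption 1, the scheme has a unique solution for every $\tau>0$ and every sequence of predictions, and*

$$\mathcal E[\phi^{n+1}]+\frac{\sigma}{2\tau}\|\phi^{n+1}-\phi^n\|^2\le\mathcal E[\phi^n]. \tag{2.3}$$

*In both examples $\|\phi^n\|_{L^\infty}\le\beta$. In Example 2.2 the mass is conserved.*

The proof uses a multiplier rule in a form that remains valid at steady states.

**Lemma 2.4.** *Let $Q$ be lower semicontinuous with domain $D$ and $Q(y)=0$. Suppose that $Q-m\|\cdot\|^2$ is convex for some $m>0$. Then each $w\in H$ has a unique nearest point $v$ in $\{Q\le0\}$. There is $\theta\in[0,1]$ such that $\theta Q(v)=0$ and $v$ minimizes*

$$\mathcal L=(1-\theta)\|\cdot-w\|^2+\theta Q$$

*on $D$. For all $\chi\in D$,*

$$(1-\theta+\theta m)\|\chi-v\|^2+(1-\theta)\|v-w\|^2\le(1-\theta)\|\chi-w\|^2+\theta Q(\chi). \tag{2.4}$$

*Proof.* The set $\{Q\le0\}$ is closed and convex and contains $y$. Hence $v$ exists and is unique.

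Consider the pairs $(r_1,r_2)$ for which some $\chi\in D$ satisfies $\|\chi-w\|^2-\|v-w\|^2<r_1$ and $Q(\chi)<r_2$. They form an open convex subset of $\mathbb R^2$ that is stable under increasing either coordinate and does not contain the origin. Separation gives $\theta\in[0,1]$ such that

$$(1-\theta)\big(\|\chi-w\|^2-\|v-w\|^2\big)+\theta Q(\chi)\ge0\qquad(\chi\in D).$$

Taking $\chi=v$ gives $\theta Q(v)=0$, so $v$ minimizes $\mathcal L$. Finally, $\mathcal L-(1-\theta+\theta m)\|\cdot\|^2$ is convex, which gives (2.4). ∎

*Proof of Theorem 2.3.* Lemma 2.4 applies to (2.2) with $m=\sigma+\ell>0$. The constraint $Q(v)\le0$ is (2.3) for $v$.

In Example 2.1, the cut-off increases neither $|\nabla v|$ nor $F(v)$, as observed in [8]. It also does not increase the distance to any function bounded by $\beta$, such as $y$. Hence (2.3) holds for $\Pi v$. In Example 2.2, every element of $D$ has the prescribed mass and bound. ∎

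If $\theta=1$, then (2.4) with $\chi=y$ shows that $v=y$ minimizes $Q$, so $y$ is a steady state. Otherwise $\eta=\theta/(1-\theta)$ is the usual KKT multiplier. For fixed $\eta>0$, the point $v$ solves the convex problem

$$v-w\in-\eta\big(\tau\,\partial\mathcal E[v]+\sigma(v-y)\big).$$

### 2.3. The error of the correction

We now state the main result.

**Theorem 2.5 (Error bound).** *Let Assumption 1 hold and let $\lambda\tau\ge-\ln2$. For every prediction and every solution $\phi$ with $\phi(t_n)\in D$,*

$$\|e^{n+1}\|\le\max\big\{\|\tilde\phi^{n+1}-\phi(t_{n+1})\|,\ e^{-\lambda\tau}\|e^n\|\big\}.$$

There is no step restriction if $\lambda\ge0$. The exact value $z$ need not satisfy the constraint, so nonexpansiveness of projections is not enough. The next lemma measures by how much $z$ can violate it. Time-weighted Lyapunov functions like the one in its proof are familiar in optimization [21].

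**Lemma 2.6.** *Suppose that $\mathcal E$ satisfies Assumption 1 with some modulus, and is $\lambda$-convex on a convex set containing $y$ and $\phi([t_n,t_{n+1}])$. Put*

$$a=\|e^n\|,\qquad c=\|z-y\|,\qquad \Gamma=2\tau(\mathcal E[z]-\mathcal E[y]).$$

*Then*

$$\Gamma+\sigma c^2\le\sigma e^{-\ell}a^2\qquad\text{if }\ell\ge-\ln2, \tag{2.5}$$

$$\Gamma+\big(\tfrac32+\ell\big)c^2\le2a^2\qquad\text{if }-1\le\ell\le0. \tag{2.6}$$

*Proof.* For $0\le s\le1$, let $U(s)=\phi(t_n+s\tau)-y$ and $G(s)=2\tau(\mathcal E[y+U(s)]-\mathcal E[y])$. By (2.1),

$$G'=-2\|U'\|^2,\qquad G\le-2\langle U',U\rangle-\ell\|U\|^2.$$

Take smooth weights $\alpha,\gamma$ with $\alpha(0)=0$, $\gamma(0)=1$, $\alpha'\ge0$, and $\alpha>0$ on $(0,1]$. Then

$$\big(\alpha G+\gamma\|U\|^2\big)'\le-2\alpha\|U'\|^2+2(\gamma-\alpha')\langle U',U\rangle-(\ell\alpha'-\gamma')\|U\|^2.$$

The right side is nonpositive provided that

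$$(\gamma-\alpha')^2\le2\alpha(\ell\alpha'-\gamma'). \tag{2.7}$$

In that case integration gives $\alpha(1)\Gamma+\gamma(1)c^2\le a^2$.

For (2.5), choose $\gamma=e^{\ell s}$ and $\alpha=\gamma(\gamma-1)/\ell$, with $\alpha=s$ if $\ell=0$. Then $\alpha'=\gamma(2\gamma-1)\ge0$, because $\ell\ge-\ln2$. Moreover,

$$\gamma-\alpha'=-2\ell\alpha,\qquad \ell\alpha'-\gamma'=2\ell^2\alpha,$$

so (2.7) holds with equality. Since $\alpha(1)=e^\ell/\sigma$ and $\gamma(1)=e^\ell$, we obtain (2.5).

For (2.6), choose $\alpha=s/(1+s)$ and $\gamma=1-\alpha^2+\ell\alpha$. Then $\alpha'=(1-\alpha)^2$, and the right side of (2.7) equals $4\alpha^2(1-\alpha)^2$. Since $\alpha\le\frac12$,

$$0\le\gamma-\alpha'=2\alpha(1-\alpha)+\ell\alpha\le2\alpha(1-\alpha).$$

Thus (2.7) holds. Here $\alpha(1)=\frac12$ and $\gamma(1)=\frac34+\frac\ell2$, which gives (2.6). ∎

*Proof of Theorem 2.5.* With $m=\sigma e^\ell$, inequality (2.5) says that $Q(z)\le m\,e^{-2\ell}a^2$. Taking $\chi=z$ in (2.4), we find

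$$(1-\theta+\theta m)\|v-z\|^2\le(1-\theta)\|w-z\|^2+\theta m\,e^{-2\ell}a^2.$$

So $\|v-z\|^2$ is at most a convex combination of $\|w-z\|^2$ and $e^{-2\ell}a^2$. Step 3 does not increase the distance to $z$. ∎

To pass to global errors, we describe a stable predictor of order $p$ as follows.

**Assumption 2.** We have $\phi^0=\phi(0)$, and there is $C_0\ge0$ such that, for $t_{n+1}\le T$,

$$\|\tilde\phi^{n+1}-\phi(t_{n+1})\|\le(1+C_0\tau)\max_{j\le n}\|e^j\|+C_0\tau^{p+1}.$$

This estimate is proved in [8, Section 3.2] for the predictors considered there. Section 3.2 below gives examples for every $p$.

**Corollary 2.7 (Convergence).** *Let the hypotheses of Theorem 2.5 hold.*

*(i) For any sequence of predictions, with $\tilde\phi^0=\phi^0$,*

$$\|e^n\|\le\max_{j\le n}e^{-\lambda(t_n-t_j)}\|\tilde\phi^j-\phi(t_j)\|.$$

*(ii) Under Assumption 2, with $K=\max\{C_0,-\lambda\}$,*

$$\|e^n\|\le C_0\,t_n\,e^{Kt_n}\tau^p\qquad(t_n\le T).$$

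*Proof.* Part (i) follows by induction. For (ii), the numbers $M_n=\max_{j\le n}\|e^j\|$ satisfy $M_{n+1}\le e^{K\tau}M_n+C_0\tau^{p+1}$. ∎

Part (ii) concerns predictors that restart from corrected values. Part (i) applies to every convergent method, including BDF methods, if it is run on its own uncorrected values and its output is corrected step by step. Errors do not accumulate in (i). For convex energies, the maximal error does not increase at all.

The next result shows how little can be changed in Theorem 2.5.

**Proposition 2.8 (Optimality).**

*(a) The factor $e^{-\lambda\tau}$ is attained.*

*(b) Replace $\sigma$ in (2.2) by any other weight $\sigma'\ge-\ell$, the range in which $Q$ is convex for all $\lambda$-convex energies. Then (1.2) fails for a quadratic energy on $\mathbb R^2$.*

*(c) If $\lambda\tau\le-1.6$, then (1.2) can fail for the weight $\sigma$ as well.*

*Proof.* (a) Take $\mathcal E=\frac\lambda2|x|^2$, $y=0$ and $w=z$. Then $v=0$ and $|v-z|=e^{-\ell}a$.

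(b) Let $\mathbf i=(1,0)$, $y=0$ and

$$\mathcal E(x)=\frac\lambda2|x|^2-\frac{\sigma+\ell}{\tau}x_1.$$

Then $z=e^{-\ell}\phi(t_n)+\mathbf i$. Thus $z$ can be chosen freely, and $e^{-\ell}a=|z-\mathbf i|$. The constraint reads $k|x|^2\le2x_1$, where $k=(\sigma'+\ell)/(\sigma+\ell)$ is nonnegative and different from $1$.

Choose a boundary point $v$ with $v_2\ne0$. Its unit outer normal is $\nu=kv-\mathbf i$. The open half-planes

$$\{z:\nu\cdot(z-v)>0\},\qquad\{z:|z-v|>|z-\mathbf i|\}$$

have the linearly independent normals $kv-\mathbf i$ and $\mathbf i-v$, so they intersect. Take $z$ in both, and set $w=v+(\nu\cdot(z-v))\nu$. The projection of $w$ is $v$, while $|v-z|$ exceeds both $|w-z|$ and $e^{-\ell}a$.

(c) Here $\sigma>2$. Take $\mathcal E(x)=x$ on $\mathbb R$, $\phi(t_n)=y$ and $w=z=y-\tau$. The right side of (1.2) is zero. However, $Q(z)=(\sigma-2)\tau^2>0$, so $v\ne z$. ∎

For $\lambda=\sigma'=0$, the choice $v=(0,N)$, $z=(-N,0)$ in (b) gives the amplification $\sqrt2N/(N+1)$. The plain energy constraint can therefore lose a factor close to $\sqrt2$ in one step, however small $\tau$ is.

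### 2.4. Comparison with the existing corrector

Let $A=-\Delta$ and $\mathcal G=I$. The energy corrector of [8] seeks $\eta\ge0$ such that

$$\begin{gathered}\psi(\eta)=(I+\eta A)^{-1}\big(w-\eta f(w)\big),\\ \mathcal E[\psi(\eta)]\le\mathcal E[y],\qquad\eta\big(\mathcal E[\psi(\eta)]-\mathcal E[y]\big)=0,\end{gathered} \tag{2.8}$$

and then sets $\phi^{n+1}=\Pi\psi(\eta)$. Theorem 2.3 has no counterpart for this corrector.

**Proposition 2.9 (Breakdown near equilibrium).** *Take $\Omega=(0,\pi)$, Dirichlet conditions, $f(x)=4(x^3-x)$, and the integrating factor Euler predictor $w=e^{-\tau A}(y-\tau f(y))$. For every $\tau>0$, there are nonstationary data $y\in H_0^1$ with $|y|\le1$ for which (2.8) has no solution.*

*Proof.* The energy has exactly two minimizers $\pm\phi_\star$, with $0<\phi_\star<1$ in $\Omega$ [5]. They are real analytic, because they solve $\phi''=f(\phi)$.

First take $y=\phi_\star$. Then $w=e^{-\tau A}(I+\tau A)\phi_\star$ is real analytic. Also $\|w\|<\|\phi_\star\|$, since $(1+x)e^{-x}<1$ for $x>0$.

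Define $\psi(\infty)=-A^{-1}f(w)$. Suppose that $\psi(\eta)=\chi$ for some $\eta\in[0,\infty]$ and $\chi\in\{\pm\phi_\star\}$. Using $A\chi=-f(\chi)$, we get

$$w-\chi=\eta\big(f(w)-f(\chi)\big)\quad\text{if }\eta<\infty,\qquad f(w)=f(\chi)\quad\text{if }\eta=\infty.$$

Near the boundary, $w$ and $\chi$ take values in an interval on which $f$ is strictly decreasing. Either identity forces $w=\chi$ there, and hence everywhere by analyticity. This contradicts $\|w\|<\|\phi_\star\|$. Thus $\mathcal E[\psi(\eta)]>\mathcal E[y]$ for all $\eta\in[0,\infty]$.

The operators $(I+\eta A)^{-1}$ and $\eta(I+\eta A)^{-1}$ are uniformly bounded on $H_0^1$ and strongly continuous in $\eta\in[0,\infty]$. So $\psi$ is a continuous $H_0^1$-valued function of $(\eta,y)\in[0,\infty]\times H_0^1$. By compactness of $[0,\infty]$, the strict inequality persists for all $\eta$ when $y=(1-\delta)\phi_\star$ and $\delta>0$ is small. These data are not stationary. ∎

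For a fixed nonstationary solution on a bounded time interval, the unmodified scheme does keep its order.

**Theorem 2.10 (The unmodified PCC scheme).** *In Example 2.1, let $\phi\in C^1([0,T];L^2)$ with $\partial_t\phi(T)\ne0$. Let the predictions have finite energy and satisfy Assumption 2 with $p\ge2$. There are $\tau_0,C>0$ such that the following holds for $\tau\le\tau_0$. At every step up to time $T$, (2.8) has a solution $\eta\in[0,\tau]$, and any choice of such solutions gives $\|e^n\|\le C\tau^p$.*

By backward uniqueness [16], the condition on $\partial_t\phi(T)$ excludes only steady solutions.

*Proof.* Test $\psi-w=-\eta(A\psi+f(w))$ with $\psi-\chi$, and expand $F$ about $w$. For $\eta S\le1$, this gives the proximal gradient inequality (compare [2])

$$\|\psi-\chi\|^2+2\eta\big(\mathcal E[\psi]-\mathcal E[\chi]\big)\le(1+\eta S)\|w-\chi\|^2. \tag{2.9}$$

Stability of the flow gives $\|\partial_t\phi(t)\|\ge e^{-ST}\|\partial_t\phi(T)\|=:m_0>0$ on $[0,T]$. Let $m_1=\max_{[0,T]}\|\partial_t\phi\|$.

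We prove by induction that every step is solvable and satisfies

$$\|e^{n+1}\|\le(1+S\tau)\|w-z\|.$$

If this holds at all earlier steps, Assumption 2 and Gronwall's lemma give $\|e^n\|+\|w-z\|\le B\tau^p$, with $B$ independent of $n$ and $\tau$. By (2.1),

$$\mathcal E[z]\le\mathcal E[\phi(t_n)]-m_0^2\tau\le\mathcal E[y]+m_1\|e^n\|+\tfrac S2\|e^n\|^2-m_0^2\tau\le\mathcal E[y]-\tfrac12m_0^2\tau$$

for $\tau\le\tau_0$, because $p\ge2$. Decreasing $\tau_0$ if necessary, (2.9) yields

$$\mathcal E[\psi(\tau)]\le\mathcal E[z]+\tau^{-1}\|w-z\|^2<\mathcal E[y].$$

The map $\eta\mapsto\psi(\eta)$ is continuous into $H^1$. Hence either $\eta=0$ solves (2.8), or there is a solution in $(0,\tau)$.

For any positive solution $\eta\le\tau$, we have $\mathcal E[\psi]=\mathcal E[y]\ge\mathcal E[z]$. Then (2.9) gives $\|\psi-z\|\le(1+S\tau)\|w-z\|$. For $\eta=0$ this bound is trivial. The cut-off does not increase the error, which completes the induction. ∎

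The threshold $\tau_0$ in this proof deteriorates as $m_0\to0$. The restriction in Theorem 2.5 does not depend on the solution.

## 3. An efficient implementation

The corrector (2.2) treats the whole energy implicitly. We now linearize its smooth part.

### 3.1. The linearly implicit corrector

**Assumption 3.** We have $\mathcal E=\mathcal E_1+\mathcal E_2$, where $\mathcal E_1$ is proper, convex and lower semicontinuous, and $\mathcal E_2$ has an $S$-Lipschitz gradient on $H$.

In Step 2, replace (2.2) by

$$Q(\chi)=(1+S\tau)\|\chi-y\|^2+2\tau\big(\mathcal E_1[\chi]-\mathcal E_1[y]+\langle\mathcal E_2'[y],\chi-y\rangle\big). \tag{3.1}$$

For Example 2.1, take $\mathcal E_2=\int_\Omega F$. Write

$$L=-\Delta+S,\qquad g(x)=Sx-f(x),\qquad M=I+\tau L,\qquad\hat y=M^{-1}(y+\tau g(y)).$$

With $\|\xi\|_M=\|M^{1/2}\xi\|$, the constraint becomes $\|\chi-\hat y\|_M\le\|y-\hat y\|_M$. This is an ellipsoid through the old value, centered at the stabilized semi-implicit Euler step.

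If $y=\hat y$, then $v=y$. If $w$ is feasible, then $v=w$. Otherwise

$$v=\hat y+(I+\eta M)^{-1}(w-\hat y),\qquad\sum_k\frac{M_k|\langle w-\hat y,\xi_k\rangle|^2}{(1+\eta M_k)^2}=\|y-\hat y\|_M^2,$$

where $(M_k,\xi_k)$ are the orthonormal eigenpairs of $M$. This is a secular equation of trust-region type [17]. Its left side is convex and strictly decreasing in $\eta>0$. So the root is unique, and Newton's method converges monotonically from any positive point to its left. In contrast to (2.8), the iteration never evaluates the nonlinearity.

**Theorem 3.1 (The linearly implicit corrector).** *Under Assumption 3, Theorem 2.3 holds for the corrector (3.1), with $\sigma$ replaced by $1$.*

*Suppose further that $S\tau\le1/12$, and that $\mathcal E$ is $\lambda$-convex, with $|\lambda|\le S$, on a convex set containing every point within distance $2\|e^n\|$ of $\phi([t_n,t_{n+1}])$. Then*

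$$\|e^{n+1}\|\le(1+120S^2\tau^2)\max\big\{\|\tilde\phi^{n+1}-\phi(t_{n+1})\|,\ e^{-\lambda\tau}\|e^n\|\big\}. \tag{3.2}$$

*The choice $\lambda=-S$ is always admissible.*

*Proof.* Put $\epsilon=S\tau$ and write

$$Q(\chi)=\|\chi-y\|^2+2\tau(\mathcal E[\chi]-\mathcal E[y])+R(\chi).$$

Then $R(y)=0$ and $R'(\chi)=2\epsilon(\chi-y)-2\tau(\mathcal E_2'[\chi]-\mathcal E_2'[y])$. Hence $R$ is convex, and

$$0\le R(\chi)\le2\epsilon\|\chi-y\|^2,\qquad\|R'(\chi)\|\le4\epsilon\|\chi-y\|.$$

Lemma 2.4 applies with $m=1$. Since $R\ge0$, the first assertion follows as before.

For (3.2), keep $a,c,\Gamma$ from Lemma 2.6, and set

$$b=\|v-z\|,\qquad\delta=\|w-z\|,\qquad q=\|v-w\|.$$

It suffices to estimate $b$, and we may assume $b>\delta$.

**Step 1. Preliminary bounds.** Taking $\chi=z$ in (2.4) gives $b^2\le Q(z)$. Apply (2.6) with the global modulus $-S$:

$$b^2\le\Gamma+(1+2\epsilon)c^2\le2a^2-(\tfrac12-3\epsilon)c^2\le2a^2-\tfrac14c^2.$$

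Thus $v$ lies in the set on which $\mathcal E$ is $\lambda$-convex. By Cauchy–Schwarz, $(5c+b)^2\le202a^2$.

Taking $\chi=y$ in (2.4) and expanding $\|y-w\|^2$ gives

$$\theta\|v-y\|\le2(1-\theta)q. \tag{3.3}$$

**Step 2. Variation toward $z$.** The point $v$ minimizes $\mathcal L$. Compare it with $v+s(z-v)$, use $\lambda$-convexity on $[v,z]$, and let $s\downarrow0$. This yields

$$\begin{aligned}0\le{}&2(1-\theta)\langle v-w,z-v\rangle\\&+\theta\big[2\langle v-y,z-v\rangle+2\tau(\mathcal E[z]-\mathcal E[v])-\ell b^2+\langle R'(v),z-v\rangle\big].\end{aligned}$$

Expanding the inner products and using $\theta Q(v)=0$, we obtain

$$0\le(1-\theta)(\delta^2-q^2-b^2)+\theta\big[\Gamma+c^2-(1+\ell)b^2+R(v)+\langle R'(v),z-v\rangle\big]. \tag{3.4}$$

Convexity of $R$ and $R(y)=0$ give

$$R(v)+\langle R'(v),z-v\rangle\le\langle R'(v),z-y\rangle\le4\epsilon c\|v-y\|.$$

By (2.5) and $\sigma+\ell=\sigma e^\ell$,

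$$\Gamma+c^2-(1+\ell)b^2\le\sigma e^\ell(e^{-2\ell}a^2-b^2)+(1-\sigma)(c^2-b^2).$$

Here $|1-\sigma|\le|\ell|\le\epsilon$ and $|c^2-b^2|\le(c+b)\|v-y\|$.

**Step 3. Absorbing the remainder.** The terms containing $\|v-y\|$ contribute at most $\theta\epsilon(5c+b)\|v-y\|$ to (3.4). By (3.3) and Young's inequality, this is at most $(1-\theta)(q^2+202\epsilon^2a^2)$. Therefore

$$0\le(1-\theta)(\delta^2+202\epsilon^2a^2-b^2)+\theta\sigma e^\ell(e^{-2\ell}a^2-b^2).$$

It follows that $b^2\le\max\{\delta^2+202\epsilon^2a^2,\ e^{-2\ell}a^2\}$. Since $a^2\le e^{1/6}e^{-2\ell}a^2$ and $202e^{1/6}<240$, we obtain (3.2). ∎

Consequently, Corollary 2.7 holds for (3.1) with $\lambda=-S$, after multiplying its bounds by $e^{120S^2\tau t_n}$. This factor tends to one as $\tau\to0$.

### 3.2. Convergence analysis

We first verify Assumption 2 at every order, for both mobilities. We use the interpolation-based ETDRK construction of [9, 19], with positive nodes. In Example 2.2, we assume here that $f$ is $S$-Lipschitz on $[-\beta,\beta]$, extend it with the same constant, and require that the exact solution satisfy (1.1).

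Fix $0<c_1<\dots<c_p\le1$, and let $\mathcal I$ denote polynomial interpolation at the times $c_i\tau$. With $B=\mathcal GL$, define $W_0(t)=e^{-tB}y$ and

$$W_k(t)=e^{-tB}y+\int_0^te^{-(t-r)B}\mathcal G\,\mathcal I[g(W_{k-1})](r)\,dr. \tag{3.5}$$

The prediction is $\Phi_\tau(y)=W_J(\tau)$, where $J=p$ for $\mathcal G=I$ and $J=2p$ for $\mathcal G=-\Delta$.

**Proposition 3.2.** *If $\phi^0=\phi(0)$ and $\mathcal Gg(\phi)\in C^p([0,T];L^2)$, the predictor (3.5) satisfies Assumption 2 for $\tau\le1$. Hence the corrected scheme has order $p$, in $L^2$ for the Allen–Cahn equation and in $H^{-1}$ for the Cahn–Hilliard equation.*

*Proof.* Put $\nu=p/J$. For $t\le\tau$, the spectral theorem gives

$$\Big\|\int_0^te^{-(t-r)B}\mathcal Gh(r)\,dr\Big\|_{L^2}\le C\tau^\nu\max_r\|h(r)\|_{L^2}. \tag{3.6}$$

Start from $y=\phi(t_n)$, and let $\varepsilon_k=\max_{t\le\tau}\|W_k(t)-\phi(t_n+t)\|_{L^2}$. Duhamel's formula and the interpolation error give

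$$\varepsilon_0\le C\tau,\qquad\varepsilon_k\le C\tau^\nu\varepsilon_{k-1}+C\tau^{p+1}.$$

Hence the local error is $O(\tau^{p+1})$.

For stability, take two starting values with difference $e$. By (3.6) and induction on $k$, their predictions differ by $e^{-\tau B}e+\zeta$, where

$$\zeta=\int_0^\tau e^{-(\tau-r)B}\mathcal Gh(r)\,dr,\qquad\max_r\|h(r)\|_{L^2}\le C\|e^{-c_1\tau B}e\|_{L^2}.$$

For $\mathcal G=I$, this gives the Lipschitz constant $1+C\tau$.

For $\mathcal G=-\Delta$, put $\omega^2=\|e\|^2-\|e^{-\tau B}e\|^2$, in the $H^{-1}$ norm. We have $A^2\le B$ and $\sqrt x\,e^{-2c_1x}\le C\sqrt{1-e^{-2x}}$. Eigenfunction expansion and Cauchy–Schwarz therefore give

$$\|e^{-c_1\tau B}e\|_{L^2}^2\le C\tau^{-1/2}\omega\|e\|.$$

Also,

$$\|\zeta\|\le C\tau^{3/4}\max_r\|h\|_{L^2},\qquad\langle e^{-\tau B}e,\zeta\rangle\le\tau\|e^{-\tau B}e\|_{L^2}\max_r\|h\|_{L^2}.$$

Thus

$$\|e^{-\tau B}e+\zeta\|^2\le\|e\|^2-\omega^2+C\tau^{1/2}\omega\|e\|\le(1+C\tau)\|e\|^2.$$

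Stability and the local error together give Assumption 2. ∎

We next consider the Allen–Cahn equation on $[0,\infty)$, where no positive lower bound on $\|\mu\|$ is available. Let the predictor be $\Phi_\tau(y)=Y_{s+1}$, with

$$Y_i=r_i(\tau L)y+\tau\sum_{j<i}a_{ij}(\tau L)g(Y_j),\qquad1\le i\le s+1. \tag{3.7}$$

Write $r=r_{s+1}$ and $b_j=a_{s+1,j}$.

**Assumption 4.** Each real coefficient function $h$ in (3.7) satisfies $|h(x)-h(0)|\le C\min\{x,1\}$ for $x\ge0$. Moreover, $r_i(0)=1$, $\sum_jb_j(0)=1$, $r(x)=1-x+O(x^2)$ as $x\to0$, and $\sup_{x\ge x_0}|r(x)|<1$ for every $x_0>0$.

This covers (3.5), the ETDRK schemes in [8], and integrating factor schemes with nondecreasing nodes in $[0,1]$.

**Theorem 3.3 (Error bound uniform in time).** *In Example 2.1, let $f\in C^2$ have bounded second derivative. Suppose that $\phi(t)$ converges in $L^2$ to a steady state $\phi_\infty$ for which $-\Delta+f'(\phi_\infty)$ is positive definite. Let Assumption 4 hold, let $p\ge1$, and suppose that*

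$$\|\Phi_\tau(\phi(t))-\phi(t+\tau)\|\le C_0\tau^{p+1}\qquad(t\ge0).$$

*Then the scheme with corrector (3.1) and $\phi^0=\phi(0)$ satisfies, for all sufficiently small $\tau$,*

$$\sup_{n\ge0}\|e^n\|\le C\tau^p.$$

For (3.5), the local error hypothesis holds when $\partial_t^jg(\phi)$, $0\le j\le p$, are bounded in $L^2$ on $[0,\infty)$. Combining a finite-time bound with contraction near a stable state is a classical strategy [13]. The additional ingredient here is that (3.2) retains the contraction.

*Proof.* Choose $\lambda\in(0,S]$ with $-\Delta+f'(\phi_\infty)\ge2\lambda$. The quadratic form of $-\Delta+f'(\phi_\infty)-\lambda$ is coercive in $H^1$. Since $H^1\subset L^4$,

$$-\Delta+V\ge\lambda\quad\text{whenever }\|V-f'(\phi_\infty)\|\text{ is sufficiently small}. \tag{3.8}$$

In particular, $\mathcal E$ is $\lambda$-convex on an $L^2$-ball about $\phi_\infty$.

**Step 1. Contraction of the predictor.** We first choose $K\ge1$ and $k_0>0$ such that

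$$r(x)^2+\frac{2x}{(1+Kx)^2}\le1-k_0\min\{x,1\}^2\qquad(x\ge0). \tag{3.9}$$

Take $K_0\ge1$ with $r(x)^2\le1-2x+(K_0-1)x^2$ on $[0,1]$. For $x\le1/K_0$ and $K\ge K_0$, the left side of (3.9) is at most $1-x^2$. For $x\ge1/K_0$, the quantity $r(x)^2$ stays below a constant less than one, and the second term is at most $1/(2K)$. So a large $K$ gives (3.9).

Let $y,\tilde y$ be near $\phi_\infty$, with stages $Y_j,\tilde Y_j$. Since $L\phi_\infty=g(\phi_\infty)\in L^2$, induction in (3.7) gives

$$\|Y_j-\phi_\infty\|\le C(\|y-\phi_\infty\|+\tau),$$

and likewise for $\tilde Y_j$. Write $g(Y_j)-g(\tilde Y_j)=(S-V_j)(Y_j-\tilde Y_j)$, where $V_j$ is the average of $f'$ between the two stages. Then $V=\sum_jb_j(0)V_j$ satisfies (3.8), provided that $\tau$ and the distances to $\phi_\infty$ are small.

Set

$$e=y-\tilde y,\qquad\xi=(I+K\tau L)^{-1}e,\qquad\omega=\|\min\{\tau L,1\}e\|.$$

Assumption 4 gives

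$$\|e-\xi\|+\|Y_j-\tilde Y_j-\xi\|+\|(b_jr)(\tau L)e-b_j(0)\xi\|\le C(\omega+\tau\|e\|).$$

Squaring the difference of the last stages, we find

$$\|\Phi_\tau(y)-\Phi_\tau(\tilde y)\|^2\le\|r(\tau L)e\|^2+2\tau\langle(S-V)\xi,\xi\rangle+C\tau\omega\|e\|+C\tau^2\|e\|^2.$$

By (3.8), $\langle(S-V)\xi,\xi\rangle\le\langle L\xi,\xi\rangle-\lambda\|\xi\|^2$. Using (3.9) and Young's inequality, we conclude that

$$\begin{aligned}\|\Phi_\tau(y)-\Phi_\tau(\tilde y)\|^2&\le(1-2\lambda\tau+C\tau^2)\|e\|^2-k_0\omega^2+C\tau\omega\|e\|\\&\le(1-2\lambda\tau+C'\tau^2)\|e\|^2.\end{aligned} \tag{3.10}$$

**Step 2. Continuation in time.** Choose $\rho>0$ such that both $\lambda$-convexity and (3.10) hold on the ball of radius $\rho$ about $\phi_\infty$, for small $\tau$. Choose $T$ with $\|\phi(t)-\phi_\infty\|\le\rho/2$ for $t\ge T$, and let $N=\lceil T/\tau\rceil$.

Since $|r|\le1$, the predictor has global Lipschitz constant $1+C\tau$. Thus Assumption 2 holds, and $\|e^n\|\le C\tau^p$ for $n\le N$.

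For $n\ge N$, as long as $\|e^n\|\le\rho/4$, inequalities (3.2) and (3.10) give

$$\|e^{n+1}\|\le(1-\lambda\tau/2)\|e^n\|+2C_0\tau^{p+1}$$

for small $\tau$. Therefore $\|e^n\|\le\max\{\|e^N\|,\ 4C_0\tau^p/\lambda\}$. This is less than $\rho/4$ for small $\tau$, which closes the induction. ∎

## 4. Spatial discretization

For the standard second-order finite differences, the cut-off decreases the discrete energy, and the schemes carry over directly. For Fourier collocation, the cut-off might increase the discrete gradient energy [8, Section 4]. We avoid this difficulty by including the bound in Step 2.

Consider Example 2.1. Let $\|\cdot\|_h$ be the discrete $L^2$ norm, and let $A_h$ be any symmetric nonnegative approximation of $-\Delta$. Take

$$\mathcal E_1[\chi]=\begin{cases}\frac12\langle A_h\chi,\chi\rangle_h,&\max_j|\chi_j|\le\beta,\\+\infty,&\text{otherwise},\end{cases}\qquad\mathcal E_2[\chi]=h^d\sum_jF(\chi_j).$$

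Step 2 with (3.1) is then a convex problem with box constraints and one quadratic constraint. Step 3 is not needed.

Let $U(t)$ be the vector of nodal values of the exact solution, and let $e^n=\phi^n_h-U(t_n)$. Denote the spatial residual by

$$\varrho=\max_{t\le T}\|U'+A_hU+f(U)\|_h.$$

**Proposition 4.1.** *The fully discrete scheme is uniquely solvable, preserves the nodal bound and dissipates the discrete energy, for all $\tau$ and $h$. If $S\tau\le1/12$, then*

$$\|e^{n+1}\|_h\le(1+120S^2\tau^2)\max\big\{\|w-U(t_{n+1})\|_h,\ e^{S\tau}\|e^n\|_h\big\}+4\tau\varrho.$$

*For a smooth exact solution, the predictor (3.5) and $\phi_h^0=U(0)$, it follows that $\|e^n\|_h\le C(\tau^p+\varrho)$ for $t_n\le T$.*

*Proof.* The structural assertions are part of Theorem 3.1.

Let $Z$ be the gradient flow of $\mathcal E_1+\mathcal E_2$ with $Z(t_n)=U(t_n)$. Since $U$ obeys the bound, $A_hU+f(U)$ is a subgradient of this energy at $U$. Hence

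$$\tfrac12\tfrac d{dt}\|Z-U\|_h^2\le S\|Z-U\|_h^2+\varrho\|Z-U\|_h,$$

so that $\|Z(t_{n+1})-U(t_{n+1})\|_h\le\tau e^{S\tau}\varrho$. Apply (3.2) to $Z$ and use the triangle inequality twice. The coefficient of $\tau\varrho$ is at most $(2+120/144)e^{1/12}<4$.

In the proof of Proposition 3.2, the residual adds $C\tau\varrho$ to the local error, and all constants are independent of $h$. Gronwall's lemma gives the last assertion. ∎

For Fourier collocation and smooth periodic solutions, $\varrho=O(h^k)$ for every $k$. The scheme therefore combines spectral accuracy, arbitrary temporal order, the nodal MBP and exact dissipation of the collocation energy. No relation between $\tau$ and $h$ is required.

## 5. Conclusion

A single weighted dissipation term makes the energy correction of the PCC framework uniquely solvable at every state and lossless in the sense of (1.2). The result holds for arbitrary predictions and all semiconvex gradient flows in Hilbert spaces. It removes the non-steady assumption, the limit of order three and the restriction to the Allen–Cahn equation from the analysis of [8]. For the Allen–Cahn equation, a linearly implicit version gives error bounds that are uniform in time.

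Some limitations remain. The errors are measured in the norm that defines the gradient flow. The Cahn–Hilliard corrector requires nonlinear convex solves. BDF predictors are covered when run on uncorrected values, but we have not analyzed feeding corrected values back into their recursion. Finally, the largest range $-\lambda\tau\le c_*$ on which Theorem 2.5 holds is determined only up to $\ln2\le c_*\le1.6$.
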